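\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\an}[2]{\sphericalangle\left(#1,#2\right)}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathbf{d}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\begin{document}
\title{Subspace Arrangements and a Shortest Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kassabov proved that the angle between $n$ closed subspaces of a Hilbert space is
bounded away from zero whenever a matrix built from their pairwise angles is positive
definite. We give a short proof of this theorem, including its sharp quantitative form
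and its converse. The main argument rests on the triangle inequality on the sphere and on the
existence of a shortest vector in a closed convex set. It needs no induction on $n$,
no duality theorem for angles and no spectral theory of operators.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give an elementary proof of the geometric theorem behind
Kassabov's criterion for property T~\cite{Kas}.

Recall that the Kazhdan constant $\kappa(G,S)$ of a group $G$ with a finite generating set $S$
is the infimum of $\max_{g\in S}\|gv-v\|$ over all unit vectors $v$ in unitary representations
without nonzero invariant vectors, and that $G$ has property T if this number is positive.
Suppose that $S$ is a union of finite subgroups $G_1,\dots,G_n$. A vector which $S$ barely moves
is close to the fixed space $V_i$ of each $G_i$, and one wants to conclude that it is close to
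$V_0=\bigcap_{i=1}^n V_i$. The angle $\an{V_1}{\dots,V_n}$, defined in Section~\ref{sec:angles},
measures how well this can be done. It is controlled by the angles between pairs:

\begin{theorem}[{\cite[Theorem 1.2]{Kas}}]
\label{th:main}
Let $n\geq 2$, and let $A$ be a symmetric $n\times n$ matrix with diagonal entries $1$ and
off-diagonal entries $-\e_{ij}\leq 0$. Denote its smallest eigenvalue by $\lambda$.
\begin{itemize}
\item[a)] If $A$ is positive definite, then any closed subspaces $V_1,\dots,V_n$ of a Hilbert
space with $\cos\an{V_i}{V_j}\leq\e_{ij}$ for all $i\neq j$ satisfy
\[
\an{V_1}{\dots,V_n}\geq \arccos\left(1-\frac{\lambda}{n-1}\right)>0.
\]
\item[b)] If $A$ is not positive definite, then some Hilbert space contains closed subspaces with
$\cos\an{V_i}{V_j}\leq\e_{ij}$ for all $i\neq j$ and $\an{V_1}{\dots,V_n}=0$.
\end{itemize}
\end{theorem}

As in~\cite{Kas}, part a) comes from the stronger inequality
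\begin{equation}
\label{eq:sharp}
d_0(v)^2\leq \dd_v^t A^{-1}\dd_v ,
\end{equation}
where $d_i(v)$ is the distance from $v$ to $V_i$ and $\dd_v=(d_1(v),\dots,d_n(v))^t$.
This is the form which Kassabov uses to find the exact Kazhdan constants of finite Coxeter groups,
and it is the form we prove.

The first result of this kind, for very small $\e_{ij}$, is due to Dymara and
Januszkiewicz~\cite{DJ}. Ershov and Jaikin-Zapirain~\cite{EJ} treated the cases
$\e_{ij}<1/(n-1)$ and $n=3$. We know of two earlier routes to the general case.
Kassabov estimates the angles between the intersections $V_i\cap V_n$ and argues by
induction on $n$. The shorter route is to square the operator $\Delta=\sum P_{V_i^\perp}$,
as is done for quantum spin chains~\cite{FNW}. One bounds the cross terms by the angles between the
spaces $V_i^\perp$, obtains $\Delta^2\geq\lambda\Delta$, and applies the spectral theorem.
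In this plain form the method gives part a) but not~\eqref{eq:sharp}.
Leake and Li~\cite[Section 1.6]{LL} have recently formulated it for arbitrary orthogonal projections,
and they keep track of the whole matrix $A$ by inverting a block operator on $\bigoplus V_i^\perp$.
Both routes need the duality theorem $\an{U^\perp}{W^\perp}=\an{U}{W}$, for which
see~\cite{Deu}, \cite[Lemma 3.9]{Kas} or the recent proof in~\cite{BKM}.

\medskip

Our proof works with the original subspaces and has two steps. First, the formula for
$\sin(\theta-\beta)$ shows that projecting a vector $u$ to $V_j$ increases its distance to $V_i$ by
at most $\e_{ij}d_j(u)$. Second, for fixed $v\perp V_0$, this implies that none of the $n$
projections increases the convex function
\[
f(u)=\dd_u^tA^{-1}\dd_v-\la u,v\ra .
\]
The shortest vector of $\{u \mid f(u)\leq f(v)\}$ therefore lies in $V_0$, where $f$ vanishes.
Thus $f(v)\geq 0$, which is~\eqref{eq:sharp}.

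The ingredients have precedents. The effect of a single projection is tracked as in
Dobrushin's uniqueness criterion~\cite{Dob} and F\"ollmer's covariance estimate~\cite{Fol},
where conditional expectations and oscillations take the place of projections and distances.
Oppenheim~\cite[Theorem 2.6]{Opp} used a weighted sum of distances as an energy for averaged
projections in Banach spaces, under more restrictive bounds on the angles. Taking the shortest vector
of an invariant convex set is the classical device of Alaoglu and Birkhoff~\cite{AB}.
What we have not found elsewhere is the resulting proof of~\eqref{eq:sharp} through the function $f$.

\subsection*{Notation:}
All subspaces of the Hilbert space $\HH$ are closed. We write $P_V$ for the orthogonal projection to
$V$ and $d_V(u)=\|u-P_Vu\|$, and shorten $P_{V_i}$ and $d_{V_i}$ to $P_i$ and $d_i$.
Scalars are real. A complex Hilbert space is regarded as a real one by taking the real part of
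the scalar product, which changes no projection, distance or angle between subspaces.

\subsection*{Structure:}
Section~\ref{sec:angles} contains the definitions and the one fact we need about two subspaces.
Inequality~\eqref{eq:sharp} and Theorem~\ref{th:main} are proved in Section~\ref{sec:main}.
Section~\ref{sec:applications} recalls how property T follows.

\section{Angle between subspaces}
\label{sec:angles}

\subsection{Geometric definition}

The angle $\an{u}{w}$ between nonzero vectors is the distance between $u/\|u\|$ and $w/\|w\|$ on the unit
sphere. The angle $\an{u}{U}\in[0,\pi/2]$ between $u$ and a subspace $U$ is given by
$d_U(u)=\|u\|\sin\an{u}{U}$. If $U\neq 0$, it is the least angle between $u$ and a nonzero vector of $U$,
and it equals $\an{u}{P_Uu}$ unless $P_Uu=0$. The triangle inequality on the sphere gives
\begin{equation}
\label{eq:triangle}
\an{u}{U}\geq\an{w}{U}-\an{u}{w},
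\end{equation}
which also holds, trivially, for $U=0$.

\begin{defi}
\label{def:two}
The (Friedrichs) angle between subspaces $U$ and $W$ is the number in $[0,\pi/2]$ with%
\footnote{Two equal subspaces thus make the angle $\pi/2$. This degenerate case is set aside
in~\cite[Remark 3.19]{Kas}.}
\[
\cos\an{U}{W}=\sup\bigl\{|\la u,w\ra| \bigm| u\in U,\ w\in W,\ \ u,w\perp U\cap W,\ \ \|u\|,\|w\|\leq 1\bigr\}.
\]
\end{defi}

\subsection{Angle between several subspaces}

\begin{defi}
\label{def:several}
Given subspaces $V_1,\dots,V_n$ with intersection $V_0$, let $\gamma$ be the largest number in $[0,n]$ such that
\[
\gamma\, d_0(v)^2\leq\sum_{i=1}^n d_i(v)^2\qquad\mbox{for all } v\in\HH .
\]
Their angle is defined by $\cos\an{V_1}{\dots,V_n}=1-\gamma/(n-1)$.
\end{defi}

\begin{remark}
This is the description by distances in~\cite[Section 1 and Remark 3.25]{Kas}. That paper also defines
$1+(n-1)\cos\an{V_1}{\dots,V_n}$ as the supremum of $\Spec(s^*s)\setminus\{n\}$, where
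$s:\bigoplus V_i\to\HH$ is the addition map. We do not use this form, but here is why the two agree
when the $V_i$ are not all equal. The operator $ss^*=\sum P_i$ has the same nonzero spectrum as $s^*s$.
It equals $n$ on $V_0$. On $V_0^\perp$ its quadratic form is $n\|v\|^2-\sum d_i(v)^2$, so the top of
its spectrum there is $n-\gamma>0$. If $\gamma=0$, this point is not isolated, because $n$ is not an
eigenvalue on $V_0^\perp$. In either case the supremum is $n-\gamma$.
\end{remark}

\begin{example}
\label{ex:hyperplanes}
Let $B$ be a positive definite symmetric $n\times n$ matrix with diagonal entries $1$. The columns $w_i$ of $B^{1/2}$
form a basis of $\R^n$ with $\la w_i,w_j\ra=B_{ij}$, so the hyperplanes $V_i=w_i^\perp$ have intersection $0$.
In the plane $(V_i\cap V_j)^\perp$ spanned by $w_i$ and $w_j$, the hyperplanes $V_i$ and $V_j$ cut out
the lines perpendicular to these two vectors. Hence $\cos\an{V_i}{V_j}=|B_{ij}|$. Finally
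$\sum d_i(v)^2=\sum\la v,w_i\ra^2=v^tBv$, so $\gamma$ is the smallest eigenvalue of $B$.
\end{example}

\subsection{Distance Estimate}

The next lemma is a relative of~\cite[Lemma 3.26]{Kas}, which bounds the distance from $P_Wu$ to $U\cap W$.
Here we measure the distance to $U$ itself.

\begin{lem}
\label{lem:step}
If $\cos\an{U}{W}\leq\e$, then every $u\in\HH$ satisfies
\[
d_U(P_Wu)\leq d_U(u)+\e\, d_W(u).
\]
\end{lem}
\begin{proof}
Adding a vector of $U\cap W$ to $u$ changes none of the three distances, so we may assume that $u\perp U\cap W$.
We may also assume that $w=P_Wu$ is nonzero and that $\|u\|=1$. Put $\theta=\an{w}{U}$ and $\beta=\an{u}{w}$.
Both angles lie in $[0,\pi/2]$, and
\[
d_W(u)=\sin\beta,\qquad d_U(w)=\|w\|\sin\theta=\sin\theta\cos\beta .
\]
The vectors $w\in W$ and $P_Uw\in U$ are perpendicular to $U\cap W$, so $\cos\theta\leq\e$.
Now~\eqref{eq:triangle} gives
\[
d_U(u)\geq\sin(\theta-\beta)=\sin\theta\cos\beta-\cos\theta\sin\beta\geq d_U(w)-\e\, d_W(u).
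\qedhere
\]
\end{proof}

\section{Main Result}
\label{sec:main}

\subsection{Proof of Theorem~\ref{th:main}}

The work is done in the following statement, which is~\cite[Theorem 5.1]{Kas} with upper bounds allowed
in place of the exact cosines.

\begin{theorem}
\label{th:distance}
Under the hypotheses of Theorem~\ref{th:main}~a), every $v\in\HH$ satisfies
\[
d_0(v)^2\leq\dd_v^tA^{-1}\dd_v .
\]
\end{theorem}
\begin{proof}
Subtracting $P_0v$, we may assume that $v\perp V_0$. Let $x=A^{-1}\dd_v$. This vector is the unique minimizer of
$y^tAy-2y^t\dd_v$ on $\R^n$. Since $\e_{ij}\geq0$ and $d_i(v)\geq 0$, replacing each $y_i$ by $|y_i|$
does not increase this expression, so all $x_i\geq 0$. Hence the continuous function
\[
f(u)=\sum_{i=1}^n x_i\,d_i(u)-\la u,v\ra
\]
is convex. It vanishes on $V_0$.

When $u$ is replaced by $P_ju$, the distance $d_j$ drops to zero, and by Lemma~\ref{lem:step} each other $d_i$
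grows by at most $\e_{ij}d_j(u)$. So the sum in $f$ drops by at least
\[
\Bigl(x_j-\sum_{i\neq j}\e_{ij}x_i\Bigr)d_j(u)=(Ax)_j\,d_j(u)=d_j(v)\,d_j(u),
\]
while the scalar product drops by
\[
\la u-P_ju,v\ra=\la u-P_ju,v-P_jv\ra\leq d_j(u)\,d_j(v).
\]
Therefore $f(P_ju)\leq f(u)$ for all $u\in\HH$ and $j=1,\dots,n$.

Let $z$ be the shortest vector in the nonempty closed convex set $\{u\mid f(u)\leq f(v)\}$.
This set also contains $P_jz$, which would be shorter than $z$ unless $z\in V_j$. Thus $z\in V_0$, and
\[
0=f(z)\leq f(v)=\dd_v^tA^{-1}\dd_v-\|v\|^2 .
\qedhere
\]
\end{proof}

\begin{remark}
\label{rem:stieltjes}
The argument for $x_i\geq0$ applies to any nonnegative vector in place of $\dd_v$. It proves the classical
fact, due to Stieltjes, that $A^{-1}$ has nonnegative entries.
\end{remark}

\begin{remark}
The last paragraph of the proof applies to every nonempty sublevel set of $f$, so $f\geq 0$ everywhere.
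This gives an analog of F\"ollmer's estimate:
\[
|\la u-P_0u,\,v-P_0v\ra|\leq\dd_u^tA^{-1}\dd_v\qquad\mbox{for all } u,v\in\HH .
\]
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
a) Theorem~\ref{th:distance} gives $d_0(v)^2\leq\lambda^{-1}\sum d_i(v)^2$, so $\gamma\geq\lambda$.

b) Here $\lambda\leq0$. For each integer $k\geq2$ put
\[
t_k=\frac{1-1/k}{1-\lambda}\in(0,1),\qquad B_k=(1-t_k)\Id+t_kA .
\]
The matrix $B_k$ has diagonal entries $1$ and smallest eigenvalue $1/k$. Example~\ref{ex:hyperplanes} provides
hyperplanes $V_{1,k},\dots,V_{n,k}$ in $\R^n$ with intersection $0$, pairwise cosines $t_k\e_{ij}\leq\e_{ij}$,
and $\gamma=1/k$. Take the Hilbert direct sums $V_i=\bigoplus_kV_{i,k}$ inside $\HH=\bigoplus_k\R^n$.
If $u\in V_i$ and $w\in V_j$ are perpendicular to $V_i\cap V_j$, then their components $u_k$ and $w_k$ are
perpendicular to $V_{i,k}\cap V_{j,k}$, and so
\[
|\la u,w\ra|\leq\e_{ij}\sum_k\|u_k\|\,\|w_k\|\leq\e_{ij}\|u\|\,\|w\| .
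\]
Thus $\cos\an{V_i}{V_j}\leq\e_{ij}$. Testing Definition~\ref{def:several} on the $k$-th summand gives
$\gamma\leq1/k$ for every $k$, so $\an{V_1}{\dots,V_n}=0$. For a complex example one complexifies,
which amounts to taking each summand twice.
\end{proof}

\begin{remark}
The hyperplanes used in part b) are the extremal configurations of~\cite[Section 5.2]{Kas}.
Feshchenko~\cite{Fes} has proved a similar sharpness statement for the closedness of a sum of subspaces.
\end{remark}

\subsection{Geometric Interpretation}

The weights $x_i$ can be read off from Example~\ref{ex:hyperplanes} with $B=A$. There the hyperplanes
$V_i$ are the walls of the simplicial cone $C=\{u\mid\la u,w_i\ra\geq0\mbox{ for all }i\}$.
For $v\in C$ we have $d_i(v)=\la v,w_i\ra$, so the equation $Ax=\dd_v$ says that $v=\sum x_iw_i$. Therefore
\[
f(u)=\sum_{i=1}^n x_i\bigl(|\la u,w_i\ra|-\la u,w_i\ra\bigr).
\]
This function is visibly nonnegative, and it vanishes on $C$. In particular $f(v)=0$, so~\eqref{eq:sharp}
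is an equality on $C$. Every nonnegative vector equals $\dd_v$ for some $v\in C$, so
Theorem~\ref{th:distance} cannot be improved for any values of the distances. The same example has
$\gamma=\lambda$, so the bound in Theorem~\ref{th:main}~a) is attained as well.

\section{Applications}
\label{sec:applications}

Theorem~\ref{th:distance} can be substituted for~\cite[Theorem 5.1]{Kas} in all the applications of
that paper to Coxeter groups, Steinberg groups and random walks. For completeness we
include the standard deduction of the criterion for property T.

\begin{theorem}[\cite{Kas}]
Let $G$ be generated by finite subgroups $G_1,\dots,G_n$. Suppose that in every unitary representation $\HH$ of $G$
the fixed spaces satisfy $\cos\an{\HH^{G_i}}{\HH^{G_j}}\leq\e_{ij}$ for $i\neq j$, and that $A$ is positive definite.
Then $G$ has property T, and with $\mathbf{1}=(1,\dots,1)^t$ we have
\[
\kappa\Bigl(G,\bigcup G_i\Bigr)^2\geq\frac{2}{\mathbf{1}^tA^{-1}\mathbf{1}} .
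\]
\end{theorem}
\begin{proof}
Let $\HH$ have no nonzero invariant vectors, and put $V_i=\HH^{G_i}$, so that $V_0=0$.
Suppose that each element of $\bigcup G_i$ moves a unit vector $v$ by at most $\delta$.
The average of $gv$ over $g\in G_i$ is $P_iv$, so the average of $\|gv-v\|^2$ is
$2-2\la P_iv,v\ra=2d_i(v)^2$. Hence $d_i(v)\leq\delta/\sqrt2$.
Theorem~\ref{th:distance} and Remark~\ref{rem:stieltjes} now give
$1\leq\frac{\delta^2}{2}\,\mathbf{1}^tA^{-1}\mathbf{1}$.
\end{proof}

\begin{remark}
The hypothesis can be checked from the Kazhdan constants $\kappa_{ij}$ of the groups $\la G_i,G_j\ra$ with
respect to $G_i\cup G_j$. Suppose that unit vectors of $V_i$ and $V_j$, both perpendicular to $V_i\cap V_j$, make an
angle $\theta\leq\pi/2$. Their unit bisector is perpendicular to $V_i\cap V_j$ and lies within $\sin(\theta/2)$ of
both subspaces, so $\kappa_{ij}\leq2\sin(\theta/2)$. One can therefore take
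$\e_{ij}=\max\{0,\,1-\kappa_{ij}^2/2\}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB}
L.~Alaoglu and G.~Birkhoff, \emph{General ergodic theorems},
Ann. of Math. (2) \textbf{41} (1940), 293--309.

\bibitem{BKM}
H.~H.~Bauschke, A.~Khan and W.~M.~Moursi, \emph{A short proof of Friedrichs angle duality},
arXiv:2612.05052.

\bibitem{Deu}
F.~Deutsch, \emph{The angle between subspaces of a Hilbert space},
in: Approximation Theory, Wavelets and Applications, Dordrecht, 1995, 107--130.

\bibitem{Dob}
R.~L.~Dobrushin, \emph{The description of a random field by means of conditional probabilities and
conditions of its regularity}, Theory Probab. Appl. \textbf{13} (1968), 197--224.

\bibitem{DJ}
J.~Dymara and T.~Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups},
Invent. Math. \textbf{150} (2002), 579--627.

\bibitem{EJ}
M.~Ershov and A.~Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices},
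Invent. Math. \textbf{179} (2010), 303--347.

\bibitem{FNW}
M.~Fannes, B.~Nachtergaele and R.~F.~Werner, \emph{Finitely correlated states on quantum spin chains},
Comm. Math. Phys. \textbf{144} (1992), 443--490.

\bibitem{Fes}
I.~Feshchenko, \emph{When is the sum of closed subspaces of a Hilbert space closed?},
arXiv:2012.08688.

\bibitem{Fol}
H.~F\"ollmer, \emph{A covariance estimate for Gibbs measures},
J. Funct. Anal. \textbf{46} (1982), 387--395.

\bibitem{Kas}
M.~Kassabov, \emph{Subspace arrangements and property T},
Groups Geom. Dyn. \textbf{5} (2011), 445--477. Statement numbers refer to arXiv:0911.1983.

\bibitem{LL}
J.~Leake and A.~Li, \emph{Beyond the Bochner method: optimal spectral gaps for block dynamics of
spin systems like the $O(N)$ model}, arXiv:2611.05228.

\bibitem{Opp}
I.~Oppenheim, \emph{Angle criteria for uniform convergence of averaged projections and cyclic or
random products of projections}, arXiv:1605.00220.

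\end{thebibliography}

\end{document}
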